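# Neutrino oscillations in matter to all orders from on-shell amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On-shell methods give the neutrino matter potential as the medium average of an elastic 4-point amplitude, to first order in the density. At higher orders the elastic amplitudes are singular, because their internal neutrinos go on shell. We show that, when the amplitudes are evaluated on a particular family of physical momenta and summed with explicit weights, all these singularities amount to a change of basis. This gives a closed formula for the potential to all orders in coherent forward scattering. It is exact in the neutrino masses and holds for any number of Dirac or Majorana states in a medium at rest of any spin and polarisation. We then obtain the production and detection amplitudes in matter, bound the truncation error independently of the mass splittings, and give an explicit recursion for media with arbitrary velocities. Finally, we apply the formula to general contact interactions.

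## I. Introduction

Neutrinos crossing a medium scatter coherently off its constituents. The resulting refraction, the Mikheyev-Smirnov-Wolfenstein (MSW) effect [1, 2], is normally derived from a Lagrangian by replacing the matter fields with their averages. This has been done for general four-fermion interactions in polarised media [3], and recently within an effective theory of production and detection [4].

Alves, Bertuzzo and Salla [5] showed how to do without the Lagrangian. They extracted potentials $V_{1,2,3}$ from the elastic 4-point amplitude and found the modified dispersion relation

$$
p^2-M^2\;\to\;(p-V_3)^2-M^2-MV_1-V_2M . \tag{1}
$$

It holds to first order in the potentials, for ultrarelativistic neutrinos in an unpolarised medium. Ref. [6] extended it to constituents of any spin, with the same accuracy. The obstacle to going further is that order $k$ in the density involves the amplitude with $k$ constituents, whose internal neutrinos sit on their poles in the elastic limit.

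Higher orders have been studied in other settings. For classical waves among fixed scatterers, corrections to Foldy's refractive index [7] follow from the wave equation [8–10]. Multiple scattering expansions of the self-energy reach any order [11], but locating the pole requires the self-energy away from the vacuum mass shell. Within the Dashen-Ma-Bernstein formalism [12], Ref. [13] recently obtained the resummation of a scalar thermal mass, regulating the forward singularities with the off-shell $T$-matrix. Observables at finite density are invariant under field redefinitions [14], so off-shell information should be unnecessary. We know of no earlier formula that eliminates it to all orders for particles that mix.

We address two questions: (i) can the potential be written, to all orders in the density and in the masses, in terms of on-shell amplitudes alone? (ii) does the resulting series remain useful at and beyond the MSW resonance? Within coherent forward scattering, both answers are positive. They are given in Eqs. (14)–(17) and in Eq. (34).

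We borrow three ideas. Backgrounds can be built from soft limits of amplitudes, as on the Coulomb branch of $\mathcal N=4$ super Yang-Mills theory [15]. Equal momentum transfers describe an exponential profile, as in the switching of Gell-Mann and Low [16, 17]. Potentials can be matched to amplitudes by subtracting iterations [18].

In Sec. II we introduce the amplitudes and state our assumption on them. In Sec. III we derive the potential, its effect on propagation, its convergence and its extension to arbitrary velocities. Sec. IV treats interactions beyond the Standard Model (BSM), and Sec. V contains our conclusions.

## II. The propagation series from multi-particle amplitudes

### A. The $(2k+2)$-point amplitude

The indices $i,j,l$ label neutrino states. Each specifies a mass eigenstate and a little group index [19], and $M=\mathrm{diag}(m_i)$. Masses may vanish or coincide. Sterile states can be included, as can antineutrinos when lepton number is violated.

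The medium consists of any finite number of streams $\alpha$. Each has number density $\lambda n_\alpha$, constituent mass $\mu_\alpha>0$, 4-velocity $v_\alpha$ and an arbitrary spin density matrix. The parameter $\lambda$ counts powers of the density. A constituent that hands a momentum $q$ to the neutrino has initial and final momenta

$$
\sqrt{\mu^2-q^2/4}\;v\pm q/2,\qquad q\cdot v=0, \tag{2}
$$

which are both on shell.

Let $T$ be a set of $k$ constituents, and write $q_S=\sum_{a\in S}q_a$ for $S\subseteq T$. We call $\mathcal A_T^{ij}(p)$ the connected amplitude for $\nu_j(p)\to\nu_i(p+q_T)$ by scattering off $T$, with the spins of the constituents contracted with their density matrices. Its sign is chosen so that the $S$-matrix is $1-i\mathcal A$. The medium average of any such quantity is

$$
\langle \mathcal A_k\rangle=\sum_{\alpha_1,\dots,\alpha_k}\ \prod_{a=1}^k\frac{n_{\alpha_a}}{2\mu_{\alpha_a}v^0_{\alpha_a}}\ \mathcal A_T . \tag{3}
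$$

Let $B$ be a convex open set of complex momenta containing the neutrino momenta of interest. We take it thin enough for the spinor variables to be holomorphic, and require that no momentum in $B$ be parallel to any $v_\alpha$. We only need the amplitudes at the on-shell points of

$$
\Omega_T=\{(p,q):\ q_a\cdot v_a=0,\ \ p+q_S\in B\ \text{ for all } S\subseteq T\}. \tag{4}
$$

We assume that their only singularities there are simple neutrino poles, on which they factorise:

$$
\mathcal A_T^{ij}(p)\simeq\sum_{l:\,m_l=m}\frac{\mathcal A^{il}_{T\setminus S}(p+q_S)\,\mathcal A_S^{lj}(p)}{(p+q_S)^2-m^2},\qquad \emptyset\ne S\subsetneq T . \tag{5}
$$

If two channels coincide, their residues add.

This assumption is what we mean by coherent forward scattering. It holds for tree amplitudes of short-range interactions, away from mediator poles, when the constituents are treated as distinguishable and do not scatter off one another. Like the series of Ref. [5], it leaves out loops, exchange between identical constituents and correlations in the medium.

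### B. Insertions and their ambiguities

We describe successive scatterings by families of matrices $F_T(p)$ that depend on the transfers and are symmetric under relabelling of the constituents. We call $|T|$ the order of a component, and define the associative product

$$
(F*G)_T(p)=\sum_{S\subseteq T}F_{T\setminus S}(p+q_S)\,G_S(p). \tag{6}
$$

A family is invertible whenever its order-zero component is.

Let $D_0=p^2-M^2$, which has order zero. Given a family of insertions $\Gamma$ starting at order one, we set $D=D_0-\Gamma$. The sum of all chains of insertions is

$$
\Gamma+\Gamma*D_0^{-1}*\Gamma+\dots=D_0*D^{-1}*D_0-D_0 . \tag{7}
$$

We call $\Gamma$ *admissible* if each $\Gamma_T$ is holomorphic on $\Omega_T$ and Eq. (7) equals $\mathcal A_T$ on shell. Admissible insertions always exist (App. A), and a field theory provides one choice of them (App. B).

Production and detection are described by a column $\Gamma^P$ and a row $\Gamma^D$ of holomorphic insertions starting at order zero. The momenta of the other particles in these processes are taken to be holomorphic functions of the momentum exchanged with the neutrino line. The corresponding amplitudes with one on-shell neutrino, which we assume to factorise in the same way, are

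$$
\mathcal A^P=D_0*D^{-1}*\Gamma^P,\qquad \mathcal A^D=\Gamma^D*D^{-1}*D_0 . \tag{8}
$$

In homogeneous matter all transfers vanish. The map $F\mapsto\bar F=\sum_k\lambda^k\langle F_k\rangle_{q=0}/k!$ turns the product (6) into the matrix product. The chains joining production to detection therefore sum to

$$
\mathcal A_{\rm prop}=\bar\Gamma^D\,\bar D^{-1}\,\bar\Gamma^P , \tag{9}
$$

and the dispersion relation is $\det\bar D(p)=0$. All series in $\lambda$ are understood order by order until Sec. III C.

Eq. (9) is not yet an on-shell result, since its poles lie off the vacuum mass shell, where the amplitudes do not fix $\Gamma$. Indeed, let $L$ and $R$ be holomorphic families equal to $1$ at order zero, and consider

$$
D\to L*D*R,\qquad \Gamma^P\to L*\Gamma^P,\qquad \Gamma^D\to\Gamma^D*R . \tag{10}
$$

This leaves Eq. (9) unchanged. It also preserves the on-shell amplitudes at every point where no internal neutrino is on shell. To see this, expand $D_0*R^{-1}*D^{-1}*L^{-1}*D_0$. In a term where $R^{-1}$ carries at least one constituent, no propagator has momentum $p+q_T$. The factor $D_0(p+q_T)$ on the left is then uncancelled, and the term vanishes on shell. The same argument applies to $L^{-1}$ on the right, and to Eq. (8).

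## III. Oscillations in matter to all orders

### A. The potential

Suppose first that a real vector $\ell$, with $\ell^2=-1$, is orthogonal to all the $v_\alpha$. For a medium at rest we can take $\ell$ along the beam. Consider the momenta

$$
p(z)=p_0+z\ell,\qquad p_0\cdot\ell=0,\qquad p(z)^2-m_i^2=z_i^2-z^2 , \tag{11}
$$

with $z_i>0$ and $p(z_i)\in B$. For a medium at rest, $z$ is the wave number at fixed energy $E$, and $z_i=\sqrt{E^2-m_i^2}$. We write $K_0=\mathrm{diag}(z_i)$, $\Delta_{ij}=z_i-z_j$ and $B_\ell=\{z:\mathrm{Re}\,z>0,\ p(z)\in B\}$.

For the transition from $\nu_j$ with momentum $p(z_j)$ to $\nu_i$ with momentum $p(z_i)$, we choose the transfers

$$
q_1=\dots=q_{k-1}=\varepsilon\ell,\qquad q_k=\big[\Delta_{ij}-(k-1)\varepsilon\big]\ell , \tag{12}
$$

and define

$$
a_k^{ij}(\varepsilon)=-\frac{\langle\mathcal A_k^{ij}\rangle}{2\sqrt{z_iz_j}} . \tag{13}
$$

All $2k+2$ particles are on shell, and their momenta are real for real $\varepsilon$. The internal neutrinos have $z=z_j+s\varepsilon$ or $z=z_i-s\varepsilon$, with $1\le s\le k-1$. Hence $a_k$ is finite for small $\varepsilon\neq0$, although it generally has a pole at $\varepsilon=0$.

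We collect the amplitudes in the matrix

$$
\boxed{\;Q^{ij}(\varepsilon)=z_i\,\delta^{ij}+\sum_{k\ge1}\frac{\lambda^k}{k!}\,\frac{k\varepsilon}{k\varepsilon-\Delta_{ij}}\;a_k^{ij}(\varepsilon)\;} \tag{14}
$$

With $\theta=\lambda\,\partial/\partial\lambda$, we then define $Z$ and $K$ by

$$
\boxed{\;\varepsilon\,\theta Z=Z\,(Q-K_0),\quad Z|_{\lambda=0}=1,\qquad K=\lim_{\varepsilon\to0}Z\,Q\,Z^{-1}\;} \tag{15}
$$

Our main result is the following. *At every order in $\lambda$, the matrix $ZQZ^{-1}$ is holomorphic at $\varepsilon=0$. Moreover, for every admissible $\Gamma$ there are invertible matrices $\mathcal L(z)$ and $\mathcal R(z)$, holomorphic on $B_\ell$ at every order, such that*

$$
\mathcal L(z)\,\bar D\big(p(z)\big)\,\mathcal R(z)=K-z . \tag{16}
$$

The wave numbers in matter are thus the eigenvalues of $K$, and $K_0-K$ is the matter potential. Since $Z$ drops out of the determinant, the exact dispersion relation is

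$$
\lim_{\varepsilon\to0}\det\big[z-Q(\varepsilon)\big]=0 . \tag{17}
$$

The proof has two steps. We first use Eq. (10) to make the insertions independent of the momenta, without introducing any singularity in $\varepsilon$. We then sum the chains built from these constant insertions.

For the first step, take all transfers along $\ell$ and let $z$ and $z'$ label the incoming and outgoing momenta. We rescale the averaged insertions as

$$
\gamma_k^{ij}=-\frac{\langle\Gamma_k^{ij}\rangle}{\sqrt{z'+z_i}\,\sqrt{z+z_j}} . \tag{18}
$$

The same rescaling turns $D_0$ into $d_0=z-K_0$. The transfers do not depend on the stream, so the average commutes with the product (6). The $a_k$ are therefore the on-shell chain sums of $\gamma$ with propagator $d_0^{-1}$.

Now keep only the configurations in which at most one transfer differs from $\varepsilon\ell$. On these, a symmetric function of the transfers is a function $F_k(z',z)$, with the dependence on $\varepsilon$ left implicit. Any subset of such a configuration is of the same type, so the product closes. For $k\geq1$ it reads

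$$
\begin{aligned}
(F*G)_k(z',z)=\sum_{s=0}^{k-1}\binom{k-1}{s}\Big[&F_{k-s}(z',z+s\varepsilon)\,G_s(z+s\varepsilon,z)\\
&+F_s(z',z'-s\varepsilon)\,G_{k-s}(z'-s\varepsilon,z)\Big].
\end{aligned}\tag{19}
$$

The two terms correspond to the exceptional constituent belonging to $F$ or to $G$. This product preserves the class of functions holomorphic near $\{z,z'\in B_\ell,\ \varepsilon=0\}$, which contains $\gamma$.

Every family in this class that starts at order one decomposes as $F=\pi F+\sigma F*d_0+d_0*\tau F$, where

$$
\begin{aligned}
(\pi F)^{ij}&=F^{ij}(z_i,z_j),\\
(\sigma F)^{ij}&=\frac{F^{ij}(z',z)-F^{ij}(z',z_j)}{z-z_j},\\
(\tau F)^{ij}&=\frac{F^{ij}(z',z_j)-F^{ij}(z_i,z_j)}{z'-z_i}.
\end{aligned}\tag{20}
$$

All three pieces are again holomorphic. We now define $F$ by

$$
F=(1+\sigma F)*\gamma*(1+\tau F)-\sigma F*d_0*\tau F . \tag{21}
$$

At order $k$ the right-hand side involves only $F_1,\dots,F_{k-1}$, so there is a unique solution and it is holomorphic. Expanding the product and using the decomposition of $F$, we find

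$$
(1+\sigma F)*(d_0-\gamma)*(1+\tau F)=d_0+(F-\pi F)-F=d_0-\pi F . \tag{22}
$$

This is a transformation of the form (10). The insertions $\pi F_k$ therefore give the same amplitudes $a_k(\varepsilon)$ as $\gamma$. They are independent of $z$ and $z'$, and holomorphic at $\varepsilon=0$.

Let $G=K_0+\sum_k\lambda^k\,\pi F_k/k!$. At $\varepsilon=0$ and $z'=z$ all transfers vanish. Eq. (22) then becomes Eq. (16), with $G|_{\varepsilon=0}$ in place of $K$ and with the rescaling absorbed in $\mathcal L$ and $\mathcal R$. It remains to show that $G=ZQZ^{-1}$.

For the second step, cut each chain at the insertion containing the last constituent of Eq. (12). Before and after this insertion, all transfers equal $\varepsilon\ell$. Let $\Psi=\sum_s\lambda^s\Psi_s/s!$ be the sum of the parts that precede it, including their last propagator, with $\Psi_0=1$. Let $\tilde\Psi$ be the analogous sum of the parts that follow it. The last propagator of $\Psi_s^{lj}$ is $(z_j+s\varepsilon-z_l)^{-1}$, and the first one of $\tilde\Psi_s^{il}$ is $(z_i-s\varepsilon-z_l)^{-1}$. Removing them leaves $(G-K_0)\Psi$ and $\tilde\Psi(G-K_0)$ respectively, so that

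$$
\varepsilon\,\theta\Psi+\Psi K_0=G\Psi,\qquad K_0\tilde\Psi-\varepsilon\,\theta\tilde\Psi=\tilde\Psi G . \tag{23}
$$

These equations imply $\varepsilon\theta(\tilde\Psi\Psi)=[K_0,\tilde\Psi\Psi]$. Since $k\varepsilon\ne\Delta_{ij}$ for $k\ge1$ and small $\varepsilon\ne0$, we conclude that $\tilde\Psi=\Psi^{-1}$.

There are $(k-1)!/[s!\,(n-1)!\,t!]$ ways of placing $s$ constituents before the cut, $t$ after it and $n-1$ together with the last one. Hence

$$
\sum_{k\ge1}\frac{\lambda^k}{(k-1)!}\,a_k=\Psi^{-1}\,(\theta G)\,\Psi . \tag{24}
$$

Now set $Q'=\Psi^{-1}G\Psi$. By Eq. (23), $\varepsilon\Psi^{-1}\theta\Psi=Q'-K_0$, and therefore

$$
\theta Q'=\Psi^{-1}(\theta G)\Psi+[Q',\Psi^{-1}\theta\Psi]=\sum_{k\ge1}\frac{\lambda^k a_k}{(k-1)!}+\frac1\varepsilon[K_0,Q'] . \tag{25}
$$

The coefficient of $\lambda^k/k!$ reads $(k-\Delta_{ij}/\varepsilon)\,Q_k'^{\,ij}=k\,a_k^{ij}$, which gives $Q'=Q$. Then $\Psi$ solves the equation defining $Z$, whose solution is unique order by order. Thus $\Psi=Z$ and $G=ZQZ^{-1}$, which completes the proof.

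The matrix $K$ is Hermitian if the amplitudes obey tree-level unitarity. In that case reversing the process gives $a_k^{ij}(\varepsilon)^*=a_k^{ji}(-\varepsilon^*)$. For imaginary $\varepsilon$ and real $\lambda$, $Q$ is then Hermitian and $Z$ is unitary, and we can take the limit along the imaginary axis.

Writing $K=K_0+\sum_k\lambda^kK_k/k!$, the first two orders of Eq. (24) are

$$
K_1=a_1,\qquad
K_2^{ij}=\lim_{\varepsilon\to0}\Big[a_2^{ij}-\sum_l a_1^{il}a_1^{lj}\Big(\frac1{\varepsilon-\Delta_{lj}}+\frac1{\Delta_{il}-\varepsilon}\Big)\Big]. \tag{26}
$$

For ultrarelativistic states of negative helicity in unpolarised matter, $K_1$ reduces to the insertion computed in Ref. [5]. In general it also contains helicity-changing entries and all powers of $m_i/E$. For equal masses the weights in Eq. (14) are all one, and

$$
K_2=\lim_{\varepsilon\to0}a_2,\qquad K_3=\lim_{\varepsilon\to0}\Big(a_3+\frac{3}{2\varepsilon}[a_1,a_2]\Big). \tag{27}
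$$

The commutator shows that the averaged amplitudes have no forward limit in general, even for degenerate states. For a single state there are no commutators, and $K_k=\lim a_k$ for every $k$.

We can test the formula against two solvable cases. Take one Dirac neutrino of mass $m$, helicity $h=\pm1$ and vacuum wave number $\kappa$, with the Fermi interaction and unpolarised electrons at rest. With $V=\sqrt2G_Fn_e$ we have $\langle\mathcal A_1\rangle=V(E-h\kappa)$, and the two orderings of the electrons give

$$
\langle\mathcal A_2\rangle=V^2(E-h\kappa)\sum_\pm\frac{E-h(\kappa\pm\varepsilon)}{\kappa^2-(\kappa\pm\varepsilon)^2}=\frac{2V^2m^2}{4\kappa^2-\varepsilon^2}. \tag{28}
$$

It follows that

$$
K=\kappa-\lambda V\,\frac{E-h\kappa}{2\kappa}-\lambda^2\,\frac{V^2m^2}{8\kappa^3}+\dots \tag{29}
$$

This is the expansion of $h\lambda V/2+\sqrt{(E-\lambda V/2)^2-m^2}$, the known solution of the Dirac equation in matter [20].

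For a scalar potential $V_\phi$ generated by heavy constituents we find instead $\langle\mathcal A_1\rangle=2mV_\phi$ and $\langle\mathcal A_2\rangle=8E^2V_\phi^2/(4\kappa^2-\varepsilon^2)$. Then

$$
K=\kappa-\lambda\,\frac{mV_\phi}{\kappa}-\lambda^2\,\frac{E^2V_\phi^2}{2\kappa^3}+\dots, \tag{30}
$$

in agreement with $\sqrt{E^2-(m+\lambda V_\phi)^2}$.

### B. Effect on production, propagation and detection

Oscillation probabilities depend on the residues of Eq. (9) as well as on its poles. Let $a_k^P$ and $a_k^D$ be the averaged on-shell amplitudes (8), with all $k$ transfers equal to $\varepsilon\ell$ and with the entry of $\nu_i$ divided by $\sqrt{2z_i}$. We claim that the limits

$$
\tilde{\mathcal A}_P=\lim_{\varepsilon\to0}Z\sum_{k\ge0}\frac{\lambda^k}{k!}a_k^P,\qquad
\tilde{\mathcal A}_D=\lim_{\varepsilon\to0}\sum_{k\ge0}\frac{\lambda^k}{k!}a_k^D\;Z^{-1} \tag{31}
$$

exist, and that

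$$
\mathcal A_{\rm prop}=\tilde{\mathcal A}_D\,\frac1{K-z}\,\tilde{\mathcal A}_P+\text{terms holomorphic in }z . \tag{32}
$$

To show this, apply the rescaling (18) and the transformation (22), and set all transfers to $\varepsilon\ell$. The detection insertion can then be written as $\beta+\chi*(d_0-\pi F)$, with $\beta$ independent of $z$. Indeed, at order $k$ this equates $\beta_k^j+\chi_k^j(z)(z-z_j)$ to a known holomorphic function, which fixes $\beta_k$ and $\chi_k$ holomorphically in $\varepsilon$.

The term containing $\chi$ contributes $\chi*d_0$ to Eq. (8), which vanishes on shell. Its contribution to Eq. (9) is holomorphic in $z$. The remaining chains give $\sum_k\lambda^ka_k^D/k!=(\sum_k\lambda^k\beta_k/k!)\,\Psi$. Since $\Psi=Z$, the limit $\tilde{\mathcal A}_D$ exists and equals $\sum_k\lambda^k\beta_k/k!$ at $\varepsilon=0$. Production is treated in the same way, with $\tilde\Psi=Z^{-1}$, and Eq. (32) follows.

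The poles of Eq. (32) give an amplitude proportional to $\tilde{\mathcal A}_D\,e^{iKx}\tilde{\mathcal A}_P$ at a distance $x$ along $\ell$. Every factor in it is now expressed through vacuum on-shell amplitudes.

At $\varepsilon=0$, Eq. (22) also holds for $z'\neq z$, where it describes homogeneous matter plus one constituent that transfers momentum. A small density ripple $\delta\lambda(x)$ therefore couples through $(\partial K/\partial\lambda)\,\delta\lambda(x)$, with no gradient terms, as long as the wave numbers stay in $B_\ell$.

### C. Convergence

The expansion of the individual MSW eigenvalues in powers of $V$ breaks down at $V\sim\Delta m^2/2E$. The expansion of $K$ has no such limitation.

Suppose that $B_\ell$ contains a closed disc of radius $r$, and that all the $z_i$ lie within $r/2$ of its centre. At $\varepsilon=0$ and for $\Lambda>0$, define

$$
\|F\|=\sum_{k\ge1}\frac{\Lambda^k}{k!}\,\max_i\sum_j\sup_{z,z'}\big|F_k^{ij}(z',z)\big| , \tag{33}
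$$

with the supremum taken over the disc. *If some admissible $\Gamma$ has $\|\gamma\|\le r/48$, then the series for $K$ converges for $|\lambda|\le\Lambda$, and*

$$
\max_i\sum_j\Big|\Big(K-\sum_{k=0}^n\frac{\lambda^k}{k!}K_k\Big)^{ij}\Big|\le\frac r{20}\Big(\frac{|\lambda|}{\Lambda}\Big)^{n+1}. \tag{34}
$$

To prove this, note that Eq. (19) gives $\|F*G\|\le\|F\|\,\|G\|$. From Eq. (20) we have $\|\pi F\|\le\|F\|$ and $\|\sigma F*d_0\|\le2\|F\|$. On the boundary of the disc $|z-z_j|\ge r/2$, so the maximum principle bounds $\|\sigma F\|$ and $\|\tau F\|$ by $4\|F\|/r$. If $f_n$ is the norm of $F$ truncated at order $n$, Eq. (21) yields

$$
f_{n+1}\le\|\gamma\|\Big(1+\frac{4f_n}{r}\Big)^2+\frac{8f_n^2}{r},\qquad f_0=0 . \tag{35}
$$

For $f_n\le r/20$ the right-hand side is at most $3r/100+2r/100=r/20$. By induction $\|\pi F\|\le\|F\|\le r/20$, which implies Eq. (34). The norms of $\sigma F$ and $\tau F$ are at most $1/5$, so $\mathcal L$ and $\mathcal R$ converge and are invertible. Eq. (16) then holds as an identity between functions.

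No mass splitting appears in this bound. For a theory with finitely many contact interactions, the hypothesis holds for a value of $\Lambda$ that does not shrink as the splittings go to zero (App. B). When $\Delta m^2/2E\ll r$, the MSW resonance lies well inside the domain of convergence and appears upon diagonalising $K$.

### D. Arbitrary velocities

For a general medium no vector is orthogonal to all the $v_\alpha$. The first step of Sec. III A nevertheless extends to an explicit recursion for the dispersion relation.

Fix a mass $m$ and a real momentum $p_*\in B$ on its shell. Near $p_*$ the propagators of the other masses are holomorphic. Absorbing them into $\Gamma$ is a Schur complement, which multiplies $\det\bar D$ by a non-vanishing factor. We may therefore keep only the states of mass $m$. Let $\hat p$ be the projection of $p$ onto the shell along a fixed direction transverse to it. For each stream choose $\ell_\alpha$ with $\ell_\alpha\cdot v_\alpha=0$ and $\ell_\alpha\cdot p_*=1$.

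For each $b\in T$ consider the line of configurations

$$
q_a=\varepsilon\ell_a\quad(a\ne b),\qquad q_b=(\varepsilon+y)\,\ell_b . \tag{36}
$$

If $p$ is on shell, the outgoing neutrino is on shell at $y=y_b=-\varepsilon\sum_a p\cdot\ell_a/p\cdot\ell_b+O(\varepsilon^2)$. This is $\varepsilon$ times a non-vanishing holomorphic function. For small $\varepsilon\ne0$ no internal neutrino is on shell there, because every nonempty partial sum of the $p\cdot\ell_a$ is nonzero.

We define insertions $N_T$ on these lines recursively. Let $H_T^b(p)$ be the amplitude $\mathcal A_T$ at $y=y_b$, minus all chains of two or more insertions $N$. On line $b$ we set

$$
N_T(p)=C_T(\hat p)+\frac{y}{y_b(\hat p)}\big[H_T^b(\hat p)-C_T(\hat p)\big],\qquad C_T=\frac1{|T|}\sum_{b\in T}H_T^b . \tag{37}
$$

*Every $C_T$ is holomorphic at $\varepsilon=0$, and for every admissible $\Gamma$ the dispersion relation near $p_*$ is, order by order,*

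$$
\det\Big[p^2-m^2-\sum_{k\ge1}\frac{\lambda^k}{k!}\,\langle C_k(\hat p)\rangle_{\varepsilon=0}\Big]=0 . \tag{38}
$$

For the proof, consider the families on the lines (36) that are holomorphic in $(p,\varepsilon,y)$ near $(p_*,0,0)$ and independent of $b$ at $y=0$. This class contains $\Gamma$ and is closed under the product (6).

Suppose that transformations (10) within the class have made $\Gamma$ equal to $N$ below order $k$. For $|T|=k$, $H_T^b$ is then the value of $\Gamma_T$ at $y=y_b$, and so it is holomorphic in $\varepsilon$. At $\varepsilon=0$ we have $y_b=0$, so $H_T^b$ is independent of $b$. Hence $(H_T^b-C_T)/y_b$ is holomorphic, and $N_T$ belongs to the class.

The difference $\delta=\Gamma_T-N_T$ vanishes when both neutrinos are on shell. Define

$$
Y=\frac{\delta(\hat p)}{(\hat p+q_T)^2-m^2},\qquad X=\frac{\delta(p)-\big[(p+q_T)^2-m^2\big]Y}{p^2-m^2}. \tag{39}
$$

Each numerator vanishes on the simple zero of its denominator, and neither quotient depends on $b$ at $y=0$. Thus $X$ and $Y$ belong to the class. The transformation with $L=1+X$ and $R=1+Y$ subtracts $\delta$ from $\Gamma_T$ and leaves the lower orders unchanged. This completes the induction. At $\varepsilon=y=0$ the transformations multiply $\det\bar D$ by a factor $1+O(\lambda)$, which gives Eq. (38).

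Each $C_T$ depends only on the streams present in $T$. A continuous velocity distribution is described by replacing the sums in Eq. (3) with integrals, provided these converge.

## IV. BSM effects

We now consider general non-derivative four-fermion interactions with heavy constituents at rest, whose recoil can be neglected. In terms of the spinors $u=(|\mathbf p\rangle,|\mathbf p])^T$, the averaged 4-point amplitude is

$$
\langle\mathcal A_1^{ij}\rangle=\bar u_i\,\Sigma\,u_j . \tag{40}
$$

Here $\Sigma$ is a matrix in flavor and spinor space, with $\gamma^0\Sigma$ Hermitian. It contains the scalar and vector potentials of both chiralities and, in a polarised medium, the tensor ones.

Factorisation fixes the 6-point amplitude up to a regular term $\mathcal C$. On the kinematics (12),

$$
\langle\mathcal A_2^{ij}\rangle=\mathcal C^{ij}(\varepsilon)+\sum_{z=z_j+\varepsilon,\ z_i-\varepsilon}\bar u_i\,\Sigma\,\frac{\gamma^\mu p_\mu(z)+M}{p(z)^2-M^2}\,\Sigma\,u_j . \tag{41}
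$$

As a function of $z$, the propagator vanishes at infinity and has poles at $\pm z_l$. Let $w_l$ be the spinors of the reflected momenta $p(-z_l)$. The completeness relations give

$$
\frac{\gamma^\mu p_\mu(z)+M}{p(z)^2-M^2}=-\sum_l\frac1{2z_l}\Big[\frac{u_l\bar u_l}{z-z_l}-\frac{w_l\bar w_l}{z+z_l}\Big]. \tag{42}
$$

The first term is exactly what Eq. (26) subtracts. We introduce the backscattering amplitude $b^{lj}=-\bar w_l\Sigma u_j/(2\sqrt{z_lz_j})$ and the contact term $c^{ij}=-\mathcal C^{ij}(0)/(2\sqrt{z_iz_j})$, and obtain

$$
K_2^{ij}=c^{ij}-\sum_l (b^{li})^*\,b^{lj}\Big(\frac1{z_i+z_l}+\frac1{z_j+z_l}\Big). \tag{43}
$$

The second-order potential is thus fixed by the backward 4-point amplitude and the 6-point contact term, for any masses and polarisation. For a single state with $c=0$, it reduces to the backscattering correction of Waterman and Truell [8].

The second order can be the leading one. For massless neutrinos with a scalar interaction, $\Sigma=V_\phi P_L+V_\phi^\dagger P_R$, the forward amplitude vanishes and Eq. (1) gives no matter effect. With $c=0$, Eq. (43) gives for negative helicity

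$$
K=E-\lambda^2\,\frac{V_\phi^\dagger V_\phi}{2E}+O(\lambda^3). \tag{44}
$$

These neutrinos oscillate as if they had the mass matrix $\lambda V_\phi$, as expected from the field theory of scalar interactions [21].

The higher-point amplitudes in Eq. (14) cannot be dispensed with. Adding a contact term to $\Gamma$ at order $k$ preserves factorisation and leaves $a_1,\dots,a_{k-1}$ unchanged, but it shifts $K_k$ by its normalised on-shell value. No formula using only amplitudes with fewer than $2k+2$ legs can therefore give the dispersion relation at order $k$ in general.

## V. Conclusions

The on-shell treatment of neutrino refraction was limited to first order in the density by the singularities of elastic multi-particle amplitudes. We have shown that, on the kinematics (12) and with the weights of Eq. (14), these singularities form a similarity transformation. Removing it gives the matter potential and the production and detection amplitudes to all orders in the density, exactly in the masses and for any polarisation. Under the condition of Sec. III C, the series for the potential converges with an error bound independent of the mass splittings.

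The closed formula and the error bound require a direction orthogonal to the velocities of all constituents. For other media we have obtained the dispersion relation order by order from an explicit recursion. All the results concern coherent forward scattering, as defined in Sec. II A. In ordinary matter its higher orders are very small, and the loop, exchange and correlation effects omitted here can be larger. The higher orders become relevant when the potential is not small compared with the neutrino momentum or, for scalar interactions, with the neutrino mass.

## Appendix A: Existence of the insertions

Take nested sets $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_n=T$. The functions $(p+q_{S_t})^2$ have independent differentials on $\Omega_T$. Indeed, varying $p$ changes the first of them. Varying a transfer $q_a$ with $a\in S_t\setminus S_{t-1}$ leaves the earlier ones fixed and changes $(p+q_{S_t})^2$, because $p+q_{S_t}$ is not parallel to $v_a$.

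It follows that the locus $\Omega_T^{ij}$, defined by $p^2=m_j^2$ and $(p+q_T)^2=m_i^2$, is a closed complex submanifold of $\Omega_T$. Each propagator has a simple pole on it, and two propagators of the same chain are singular together only in codimension two.

Suppose that $\Gamma$ has been constructed below order $k$. For $|T|=k$, consider the chains with at least two insertions. Those containing the propagator of a channel $S$ sum to that propagator multiplied by the full chain sums of $T\setminus S$ and $S$. At a generic point of the pole, these two sums are finite and equal the on-shell amplitudes, by the induction hypothesis. The chains therefore have exactly the poles and residues of Eq. (5). Their difference from $\mathcal A_T^{ij}$ has no singularity in codimension one, and so it is holomorphic on $\Omega_T^{ij}$.

We now use a standard consequence of Cartan's Theorem B: every holomorphic function on a closed complex submanifold of a Stein manifold extends holomorphically to the whole manifold [22]. The set $\Omega_T$ is a convex domain in a complex vector space, and hence is Stein. We take $\Gamma_T^{ij}$ to be an extension of the difference, symmetrised over the constituents. The same induction, with only one neutrino on shell, constructs $\Gamma^P$ and $\Gamma^D$.

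These extensions are used only in the proofs. The formulas (14), (15), (31) and (37) involve only on-shell amplitudes.

## Appendix B: Connection with the Dirac equation in matter

In a field theory, let $\Sigma_T$ be the sum of the tree diagrams that cannot be split by cutting the neutrino line. The Dirac operator $\gamma^0(\gamma^\mu p_\mu-M-\Sigma)$ is then a family in the sense of Sec. II B. At zero transfer, its average is the usual operator in matter.

Take the beam along the third axis, so that $E+p^3\ne0$ on $B$. On the eigenspaces of $\gamma^0\gamma^3$ the free operator is

$$
\begin{pmatrix}E-p^3&-J\\-J&E+p^3\end{pmatrix},\qquad J=\gamma^0(\boldsymbol\gamma_\perp\cdot\mathbf p_\perp+M),\qquad J^2=\mathbf p_\perp^2+M^2 . \tag{B1}
$$

Invertible holomorphic block-triangular matrices reduce it to $\mathrm{diag}(p^2-M^2,\,1)$, and on shell the first block is spanned by the light-front spinors. Call $\Sigma_{11},\dots,\Sigma_{22}$ the blocks of the interaction in this basis. Eliminating the second block leaves $D_0-\Gamma$, with

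$$
\Gamma=\Sigma_{11}+\Sigma_{12}*(1-\Sigma_{22})^{-1}*\Sigma_{21}. \tag{B2}
$$

The chain sum of this $\Gamma$ is the sum of the Feynman diagrams, so $\Gamma$ is admissible. Its determinant $\det\bar D$ differs from that of the Dirac operator in matter by a non-vanishing factor. Eqs. (17) and (38) therefore agree with the field theoretical dispersion relation at every order.

For finitely many contact interactions, each block has finitely many components, all bounded on the disc of Sec. III C. Their norms (33) are then $O(\Lambda)$, uniformly for masses in a bounded range. Eq. (B2) is a geometric series in this norm, so $\|\gamma\|=O(\Lambda)$ with the same uniformity. This is the property used in Sec. III C.
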